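\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\MC{\mathrm{MC}}
\def\lb{\mathrm{lb}}
\def\ran{\mathrm{ran}}
\def\diag{\mathrm{diag}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\centerline{\LARGE Pusz--Woronowicz functional calculus and}
\medskip
\centerline{\LARGE separation by operator convex functions}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

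\begin{abstract}
Hiai, Ueda and Wada characterized the Pusz--Woronowicz functional calculi that are jointly convex
on all Hilbert spaces. We extend their theorem to two functions and to a single Hilbert space of any
dimension $n\ge2$. The mixed convexity inequality holds if and only if there is an operator convex
function lying below the upper function everywhere and above the lower function at any $n$
prescribed points (everywhere, if $n=\infty$). In particular, joint convexity on $n\times n$
matrices is equivalent to matrix convexity of the same order $n$, and operator convexity is stable in
the sense of Hyers and Ulam with the best constant. We also determine the continuous functions for
which the calculus is the limit of its regularizations, and remove the auxiliary postulates from the
axiomatization of operator convex perspectives.
\end{abstract}

{\baselineskip10pt
\tableofcontents
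}

\section{Introduction}\label{Sec-1}

Pusz and Woronowicz \cite{PW1,PW2} attached to a homogeneous function $\phi$ on $[0,\infty)^2$ a
functional calculus for pairs of positive forms, called the PW-functional calculus below. It
contains the operator connections of Kubo and Ando \cite{KA} and the operator perspectives
$B^{1/2}f(B^{-1/2}AB^{-1/2})B^{1/2}$ of \cite{Ef,ENG}. Building on \cite{HU}, Hiai, Ueda and Wada
\cite{HUW} defined $\phi(A,B)$ for all bounded positive operators $A,B$, allowing $\phi$ to take
the value $\infty$; see \cite{Ok} for a recent application. Put $g(t):=\phi(t,1-t)$ for $t\in[0,1]$
and write $\phi=\phi^g$. Their main convexity theorem \cite[Theorem 4.9]{HUW} says that $\phi^g$
is jointly subadditive (equivalently, jointly convex) on all Hilbert spaces if and only if $g$ is
operator convex.

That theorem does not say what happens when the inequality holds only up to an error. Nor does it
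treat a single finite-dimensional space, because its proof passes to larger spaces, as do the usual
proofs of Jensen's operator inequality \cite{HP}. For instance, the transformer inequality for an
$n$-convex function on $n\times n$ matrices was left unproved in \cite[Remark 10.4(2)]{HUW}.
Relations between $n$-convexity and Jensen's inequality at a fixed order were examined by Osaka and
Tomiyama \cite{OT}, and Hein\"avaara \cite{He1,He2} obtained scalar criteria for $n$-convexity.
Recently Franco and Merino \cite{FM} classified the Kubo--Ando means of a fixed order, where
monotonicity takes the place of convexity.

The present paper has the following three aims.

(1)\enspace
Fix a Hilbert space $\cH$ of dimension $n$, $2\le n\le\infty$, and two functions $g_1,g_2$ of the
generality allowed in \cite{HUW}. Our main result (Theorem \ref{T-4.2}) is that
\begin{align}\label{F-1.1}
\phi^{g_1}(A_1+A_2,B_1+B_2)\le\phi^{g_2}(A_1,B_1)+\phi^{g_2}(A_2,B_2)
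\end{align}
holds for all positive operators on $\cH$ if and only if, for any $n$ points of $[0,1]$, there is an
operator convex function $h\le g_2$ with $h\ge g_1$ at those points. For $n=\infty$ the condition is
\[
g_1\le h\le g_2\quad\mbox{for some operator convex $h$}.
\]
The theorem of \cite{HUW} is the case $n=\infty$, $g_1=g_2$. For $g_1=g_2=g$ and finite $n$ the
condition turns out to be $n$-convexity of $g$. For $n=\infty$ we obtain operator versions of the
sandwich theorem of Baron, Matkowski and Nikodem \cite{BMN} and of the stability theorem of Hyers and
Ulam \cite{HyU}. We also show that for finite $n$ one cannot ask for a single $n$-convex function
between $g_1$ and $g_2$.

(2)\enspace
By \cite[Theorem 7.7]{HUW}, $\phi^g(A,B)$ is the limit of $\phi^g(A+\eps I,B+\eps I)$ when $g$ is
operator convex and continuous. We prove that, for continuous $g\ge1$, this limit formula holds
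exactly when $g$ is within a constant factor of an operator convex function. By (1), this means that
$\phi^g$ is subadditive up to a constant factor.

(3)\enspace
The axiomatization in \cite[Theorem 10.3]{HUW} needs five postulates and an infinite-dimensional
space. We show that subadditivity and the transformer inequality alone suffice in finite dimensions.
In infinite dimensions they determine the map from its values on scalars exactly when those values
form a lower semicontinuous function.

Our proof of (1) uses duality with a cone of rational functions. This idea goes back to Sparr's
proof of L\"owner's theorem \cite{Sp}, and the construction of operators on a space of polynomials
follows Ameur's work on Hilbert couples \cite{Am}. The point here is to identify the extreme rays of
the cone under sign constraints. Each of them comes from a compression of codimension one, of a size
that we can control.

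The paper is arranged as follows. Section \ref{Sec-2} lists the known results that we use.
Section \ref{Sec-3} proves a separation theorem for scalar functions, from which the main theorem and
its corollaries are derived in Section \ref{Sec-4}. Sections \ref{Sec-5} and \ref{Sec-6} are devoted
to (2) and (3).

\section{Preliminary on the PW-functional calculus}\label{Sec-2}

Hilbert spaces are complex, $\dim\cH=\infty$ stands for any infinite dimension, and
$0\cdot\infty=0$. Let $B(\cH)_+$ be the cone of bounded positive operators, and put
$A_\eps:=A+\eps I$. As in \cite[\S2]{HUW}, $\widehat{B(\cH)}_\lb$ is the set of additive, positively
homogeneous and lower semicontinuous maps $m:B(\cH)_*^+\to(-\infty,\infty]$ that dominate a real
multiple of $I$. For a vector functional $\omega_\xi$ we write $m[\xi]:=m(\omega_\xi)$. The lower
semicontinuous quadratic form $\xi\mapsto m[\xi]$ determines $m$, and the order is that of forms.
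For a normal positive linear map $\Theta$ one sets $\Theta(m)(\rho):=m(\rho\circ\Theta)$; in
particular $(C^*mC)[\xi]=m[C\xi]$.

Let $g:[0,1]\to(-\infty,\infty]$ be a Borel function bounded from below, and put
$\phi^g(x,y):=(x+y)g(x/(x+y))$, $\phi^g(0,0):=0$. These are exactly the functions $\phi$ considered
in \cite[\S4]{HUW}. For $A,B\in B(\cH)_+$ let $T:=(A+B)^{1/2}$, and let $R$ be the positive
contraction with $A=TRT$ that vanishes on $\ker T$. With $E_R$ the spectral measure of $R$, the
PW-functional calculus is
\begin{align}\label{F-2.1}
\phi^g(A,B)=Tg(R)T,\quad\mbox{that is,}\quad
\phi^g(A,B)(\rho)=\int_{[0,1]}g(t)\,d\rho(TE_R(t)T).
\end{align}
It agrees with the usual calculus on commuting pairs, respects direct sums, and is
\emph{operator homogeneous}: $\phi^g(C^*AC,C^*BC)=C^*\phi^g(A,B)C$ for every bounded $C:\cK\to\cH$
with $\overline\ran(A+B)\subseteq\overline\ran\,C$ \cite[Theorem 4.2, Proposition 4.5]{HUW}.

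A real function on an interval is \emph{$n$-convex} if it is convex on Hermitian $n\times n$
matrices with spectra in that interval. By $\infty$-convex we mean operator convex.

\begin{definition}\label{D-2.1}\rm
For $2\le n\le\infty$ let $\MC_n$ be the set of functions $g:[0,1]\to(-\infty,\infty]$ of one of the
following two kinds:
\begin{itemize}
\item[(a)] $g$ is real-valued and $n$-convex on $(0,1)$, $g(0)\ge g(0^+)$ and $g(1)\ge g(1^-)$;
\item[(b)] $g$ is finite at no more than one point.
\end{itemize}
\end{definition}

The next theorem collects Example 3.6, Theorems 3.7, 4.9, 7.7 and Corollary 6.2 of \cite{HUW}.

\begin{theorem}\label{T-2.2}
Let $A,B\in B(\cH)_+$ and $\rho\in B(\cH)_*^+$.
\begin{itemize}
\item[\rm(1)] $\MC_\infty$ is the set of operator convex functions $[0,1]\to(-\infty,\infty]$. For
$h\in\MC_\infty$ and every bounded $C:\cK\to\cH$ we have $\phi^h(C^*AC,C^*BC)\le C^*\phi^h(A,B)C$.
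\item[\rm(2)] If $g:[0,1]\to(-\infty,\infty]$ is continuous, then
$\phi^g(A,B)(\rho)\le\liminf_{\eps\searrow0}\phi^g(A_\eps,B_\eps)(\rho)$.
\item[\rm(3)] If $h\in\MC_\infty$ is continuous and real-valued on $(0,1)$ with $h(0)=h(0^+)$,
$h(1)=h(1^-)$, and if $X_k\in B(\cH)_+$ tend to $0$ strongly, then
$\phi^h(A+X_k,B+X_k)(\rho)\to\phi^h(A,B)(\rho)$.
\end{itemize}
\end{theorem}

We also need Hein\"avaara's criterion \cite[Theorem 1.4]{He2}, which is the divided difference form
of the Hankel matrix criterion in \cite{He1}.

\begin{theorem}\label{T-2.3}
Let $n<\infty$. A real function $g$ on an open interval is $n$-convex if and only if the divided
difference $[y_0,\dots,y_{2n}]_{gq^2}$ is non-negative for all distinct points $y_0,\dots,y_{2n}$ and
all real polynomials $q$ with $\deg q\le n-1$.
\end{theorem}

\section{Separation by operator convex functions}\label{Sec-3}

All measures in this section are real and finitely supported in $[0,1]$. Such a measure $\mu$ has a
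Jordan decomposition $\mu_+-\mu_-$, and is determined by the rational function
\[
F_\mu(z):=\int{d\mu(t)\over z-t}.
\]

\begin{definition}\label{D-3.1}\rm
\begin{itemize}
\item[(1)] We call $\mu$ \emph{admissible} if $F_\mu(z)=O(z^{-3})$ at infinity, $F_\mu\ge0$ on
$(1,\infty)$, and $F_\mu\le0$ on $(-\infty,0)$.
\item[(2)] Given $N\ge1$, nodes $0\le y_0<\dots<y_{2N}\le1$ and a real polynomial $q$ with
$\deg q\le N-1$, we call
\[
\tau:=\sum_{j=0}^{2N}(-1)^jw_j\,q(y_j)^2\delta_{y_j},\qquad w_j:=\prod_{i\ne j}|y_j-y_i|^{-1},
\]
a \emph{test measure of order $N$}.
\end{itemize}
\end{definition}

For a test measure one has
\begin{align}\label{F-3.1}
\int g\,d\tau=[y_0,\dots,y_{2N}]_{gq^2},\qquad F_\tau(z)={q(z)^2\over\prod_j(z-y_j)},
\end{align}
so test measures are admissible. Let $\cC$ be the cone of continuous real operator convex functions
on $[0,1]$. Theorem \ref{T-2.3} and continuity give $\int h\,d\tau\ge0$ for $h\in\cC$. If
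$\int h\,d\mu\ge0$ for all $h\in\cC$, then $\mu$ is admissible, because $\cC$ contains $\pm1$,
$\pm t$ and $|z-t|^{-1}$ for every real $z\notin[0,1]$.

The following decomposition has no cancellation, and this is what the main theorem rests on.

\begin{lemma}\label{L-3.2}
Every admissible $\mu$ is a finite sum of test measures $\tau_k$ such that
$\mu_\pm=\sum_k(\tau_k)_\pm$ and the order of each $\tau_k$ is at most the number of atoms of
$\mu_-$.
\end{lemma}

\begin{proof}
Let $\cD$ be the set of admissible $\nu$ with $\mathrm{supp}\,\nu_+\subseteq\mathrm{supp}\,\mu_+$ and
$\mathrm{supp}\,\nu_-\subseteq\mathrm{supp}\,\mu_-$. This is a closed convex cone inside a
finite-dimensional orthant, so it is generated by its extreme rays. It suffices to show that a
measure $\nu\ne0$ on an extreme ray is a test measure of the stated order. Put
$Z:=\mathrm{supp}\,\nu$ and $L(z):=\prod_{x\in Z}(z-x)$. Then $F_\nu=P/L$ with a real polynomial $P$
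having no zero in $Z$.

Suppose that $P(c)=0$ where $c\in(0,1)$ or $c\notin\bR$. Put $d(z):=z-c$ in the first case and
$d(z):=(z-c)(z-\bar c)$ in the second. Then $d$ divides $P$, so $(1\pm\eps/d)F_\nu$ are the
transforms of two measures supported in $Z$. For small $\eps>0$ the factors $1\pm\eps/d$ are positive
on $Z\cup(\bR\setminus(0,1))$. Hence both measures belong to $\cD$. They have mean $\nu$ and are not
multiples of $\nu$, a contradiction.

Thus all zeros of $P$ lie in $\bR\setminus(0,1)$. Those outside $[0,1]$ have even multiplicity, since
$F_\nu$ does not change sign there. Therefore $P=\kappa r^2p$ with $\kappa\in\bR$, a real polynomial
$r$, and $p\in\{1,\,z,\,z-1,\,z(z-1)\}$. We obtain
\[
F_\nu={\kappa(rp)^2\over pL},
\]
where $pL$ is monic and has simple zeros, all in $[0,1]$. The signs of $F_\nu$ near $\pm\infty$ show
that $\kappa>0$ and that $\deg pL$ is odd, say $2N+1$. The decay of $F_\nu$ gives $\deg rp\le N-1$.
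By \eqref{F-3.1}, $\nu$ is a test measure of order $N$ whose nodes are the zeros of $pL$. The nodes
$y_1,y_3,\dots,y_{2N-1}$ lie in $(0,1)$, hence in $Z$. So they are $N$ distinct atoms of $\nu_-$, and
thus of $\mu_-$.
\end{proof}

\begin{lemma}\label{L-3.3}
Let $\Lambda,Z\subseteq[0,1]$ be finite sets, and let $u_1:\Lambda\to\bR$ and $u_2:Z\to\bR$ satisfy
$u_1\le u_2$ on $\Lambda\cap Z$. Assume that $\int u_1\,d\tau_-\le\int u_2\,d\tau_+$ for each test
measure $\tau$ of order at most $|\Lambda|$ with $\tau_-$ supported in $\Lambda$ and $\tau_+$ in $Z$.
Then for every $\eps>0$ there is an $h\in\cC$ with $h\ge u_1-\eps$ on $\Lambda$ and $h\le u_2+\eps$
on $Z$.
\end{lemma}

\begin{proof}
Otherwise $(u_1,u_2)$ lies outside the closure of the convex cone
\[
\{(v_1,v_2)\in\bR^\Lambda\times\bR^Z:v_1\le h|_\Lambda\mbox{ and }h|_Z\le v_2
\mbox{ for some }h\in\cC\}.
\]
A separating functional gives positive measures $\beta$ on $\Lambda$ and $\alpha$ on $Z$ such that
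$\int h\,d(\alpha-\beta)\ge0$ for all $h\in\cC$, while $\int u_2\,d\alpha<\int u_1\,d\beta$. Then
$\mu:=\alpha-\beta$ is admissible, and $\alpha=\mu_++\gamma$, $\beta=\mu_-+\gamma$ with $\gamma\ge0$
supported in $\Lambda\cap Z$. Lemma \ref{L-3.2} and the assumption yield
\[
\int u_2\,d\alpha-\int u_1\,d\beta
=\sum_k\Bigl(\int u_2\,d(\tau_k)_+-\int u_1\,d(\tau_k)_-\Bigr)+\int(u_2-u_1)\,d\gamma\ge0,
\]
a contradiction.
\end{proof}

Let $2\le n\le\infty$. For arbitrary functions $g_1,g_2:[0,1]\to(-\infty,\infty]$ we consider two
conditions:
\begin{itemize}
\item[$(\mathrm D_n)$] $g_1\le g_2$, and $\int g_1\,d\tau_-\le\int g_2\,d\tau_+$ for every test
measure $\tau$ of order at most $n$.
\item[$(\mathrm S_n)$] For every $\Lambda\subseteq[0,1]$ with at most $n$ points (for
$\Lambda=[0,1]$, if $n=\infty$) there is an $h\in\MC_\infty$ such that $h\le g_2$ on $[0,1]$ and
$g_1\le h$ on $\Lambda$.
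\end{itemize}

\begin{theorem}\label{T-3.4}
Condition $(\mathrm D_n)$ implies $(\mathrm S_n)$. It also implies that $g_1$ is finite on $(0,1)$,
provided that $g_2$ is finite at more than one point.
\end{theorem}

\begin{proof}
Put $D:=\{t:g_2(t)<\infty\}$. If $D$ has at most one point, take $h=g_2$. So assume that $D$ has at
least two points.

Let $a<y<b$ in $[0,1]$ and $x\in(0,1)\setminus[a,b]$. There is a test measure of order $2$ with
\begin{align}\label{F-3.2}
\mathrm{supp}\,\tau_+=\{a,b\},\qquad\mathrm{supp}\,\tau_-=\{x,y\}.
\end{align}
Indeed, take the nodes $a,y,b,x,1$ and $q=1-t$ if $x>b$, and the nodes $0,x,a,y,b$ and $q=t$ if
$x<a$. Choosing $a,b\in D$ we get $g_1(x)<\infty$. Test measures of order $1$ and $g_1\le g_2$ give
$g_1<\infty$ on $[a,b]$. This proves the second assertion.

For the first we may replace $\Lambda$ by $\Lambda\cap(0,1)$. It is enough to find a real operator
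convex $h\le g_2$ on $(0,1)$ with $h\ge g_1$ on $\Lambda$, $h(0^+)\le g_2(0)$ and $h(1^-)\le g_2(1)$,
since we can then put $h(0):=g_2(0)$ and $h(1):=g_2(1)$.

\emph{Case 1: there are $a<y<b$ with $a,b\in D$ and $y\in\Lambda$.}\enspace
For each triple $i=(\Lambda',Z,\eps)$, with finite sets $\Lambda'\subseteq\Lambda$, $Z\subseteq D$
and $\eps>0$, Lemma \ref{L-3.3} provides an $h_i\in\cC$ with $h_i\ge g_1-\eps$ on $\Lambda'$ and
$h_i\le g_2+\eps$ on $Z$. Direct the triples by increasing $\Lambda',Z$ and decreasing $\eps$.
Eventually $h_i(a),h_i(b)$ are bounded above and $h_i(y)$ is bounded below. By convexity, $h_i(x)$ is
then bounded below for each $x\in(0,1)$, and bounded above for $x\in[a,b]$. For the other
$x\in(0,1)$ an upper bound follows from $\int h_i\,d\tau\ge0$ with $\tau$ as in \eqref{F-3.2}. Hence
a subnet converges pointwise on $(0,1)$ to a real function $h$. Matrix convexity of every order
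passes to pointwise limits, so $h$ is operator convex. Clearly $h\le g_2$ on $(0,1)$ and $h\ge g_1$
on $\Lambda$. If $0\in D$, then convexity of the $h_i$ gives
$h(t)\le(1-t/y)g_2(0)+(t/y)h(y)$ for $0<t<y$, so $h(0^+)\le g_2(0)$. The point $1$ is treated in the
same way.

\emph{Case 2: $\Lambda$ does not meet $(a,b)$, where $a:=\inf D$ and $b:=\sup D$.}\enspace
Here $n<\infty$, so $\Lambda$ is finite. Put $y:=(a+b)/2$. Case 1 for $\{y\}$ shows that $g_2$ is
bounded below. For $c\in\{a,b\}\cap\Lambda$, Case 1 for $\{y,c\}$ shows that
$g_2(t)\ge g_1(c)-K|t-c|$ near $c$ for some $K$, because a convex function on $(0,1)$ is locally
Lipschitz. Let $\ell$ be the affine function with $\ell(c)=g_1(c)$ for these $c$, and
$\ell(c)=\inf g_2$ for the other $c\in\{a,b\}$. For large $M$ the polynomial
$h(t):=\ell(t)+M(t-a)(t-b)$ satisfies $h\le g_2$ on $[a,b]$, hence on $[0,1]$, and $h\ge g_1$ on
$\Lambda$.
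\end{proof}

\section{Joint convexity of the PW-functional calculus}\label{Sec-4}

We first realize each test measure by a compression of codimension one.

\begin{lemma}\label{L-4.1}
Let $\tau$ be a test measure of order $N$, and put $Y:=\diag(y_0,y_2,\dots,y_{2N})$. There exist an
$N$-dimensional Hilbert space $\cP$, a vector $\xi\in\cP$ and an isometry
$V=(V_1,V_2):\cP\to\bC^N\oplus\bC$, with $V_1$ and $V_2$ surjective, such that
\[
g(V^*YV)[\xi]=\int g\,d\tau_-,\qquad g(Y)[V\xi]=\int g\,d\tau_+
\]
for every $g:[0,1]\to(-\infty,\infty]$.
\end{lemma}

\begin{proof}
Let $\cP$ be the space of complex polynomials of degree at most $N-1$, with the norm
$\|p\|^2:=\sum_{j\,\mathrm{odd}}w_j|p(y_j)|^2$. Put $\xi:=q$ and
$Vp:=(w_j^{1/2}p(y_j))_{j\,\mathrm{even}}$. A divided difference of order $2N$ annihilates the
polynomials $|p(t)|^2$ and $t|p(t)|^2$. Hence
\[
\|Vp\|^2=\|p\|^2,\qquad\<YVp,Vp\>=\sum_{j\,\mathrm{odd}}y_jw_j|p(y_j)|^2.
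\]
So $V$ is an isometry, and $V^*YV$ equals $\diag(y_1,y_3,\dots,y_{2N-1})$ in the orthonormal
coordinates $(w_j^{1/2}p(y_j))_{j\,\mathrm{odd}}$. This gives both formulas. Surjectivity of
$V_1,V_2$ is Lagrange interpolation.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{T-4.2}
Let $g_1,g_2:[0,1]\to(-\infty,\infty]$ be Borel functions bounded from below, and let $\cH$ be a
fixed Hilbert space of dimension $n$, $2\le n\le\infty$. Then the following conditions are
equivalent:
\begin{itemize}
\item[\rm(i)] inequality \eqref{F-1.1} holds for all $A_i,B_i\in B(\cH)_+$ $(i=1,2)$;
\item[\rm(ii)] with $J:\cH\to\cH\oplus\bC$ the inclusion, for all $A,B\in B(\cH\oplus\bC)_+$,
\[
\phi^{g_1}(J^*AJ,J^*BJ)\le J^*\phi^{g_2}(A,B)J;
\]
\item[\rm(iii)] for every Hilbert space $\cK$, every normal positive linear map
$\Theta:B(\cK)\to B(\cH)$ and all $A,B\in B(\cK)_+$,
\[
\phi^{g_1}(\Theta(A),\Theta(B))\le\Theta(\phi^{g_2}(A,B));
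\]
\item[\rm(iv)] $(g_1,g_2)$ satisfies $(\mathrm D_n)$;
\item[\rm(v)] $(g_1,g_2)$ satisfies $(\mathrm S_n)$.
\end{itemize}
\end{theorem}

\begin{proof}
(iii)$\implies$(i) and (iii)$\implies$(ii).\enspace
For (i) take $\cK=\cH\oplus\cH$, let $\Theta$ be the sum of the two diagonal blocks, and use the pair
$(A_1\oplus A_2,B_1\oplus B_2)$. For (ii) take $\Theta=J^*(\cdot)J$.

(i)$\implies$(iv).\enspace
The choice $A_1=tI$, $B_1=(1-t)I$, $A_2=B_2=0$ gives $g_1\le g_2$. Let $\tau$ have order $N\le n$.
By adding zero blocks we see that (i) holds on the space $\cP$ of Lemma \ref{L-4.1}. Write
$Y=Y_1\oplus Y_2$ on $\bC^N\oplus\bC$, and put $A_i:=V_i^*Y_iV_i$, $B_i:=V_i^*(I-Y_i)V_i$. Then
$A_1+A_2=V^*YV$ and $B_1+B_2=I-V^*YV$. Since $V_i$ is surjective,
$\phi^{g_2}(A_i,B_i)=V_i^*g_2(Y_i)V_i$ by operator homogeneity. Thus (i) reads
\begin{align}\label{F-4.1}
g_1(V^*YV)\le V^*g_2(Y)V,
\end{align}
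and evaluation at $\xi$ gives $\int g_1\,d\tau_-\le\int g_2\,d\tau_+$.

(ii)$\implies$(iv).\enspace
Scalar $A,B$ give $g_1\le g_2$. By adding zero blocks and using unitary covariance, (ii) holds for
every isometry from an $N$-dimensional space into an $(N+1)$-dimensional one, $N\le n$. Applied to
$V$ and $(Y,I-Y)$ it gives \eqref{F-4.1} again.

(iv)$\implies$(v) is Theorem \ref{T-3.4}.

(v)$\implies$(iii).\enspace
Let $T,R$ be attached to $(A,B)$ as in \eqref{F-2.1}. By Naimark's dilation theorem, the positive
operator measure $\Theta(TE_R(\cdot)T)$ equals $C^*E(\cdot)C$ for a spectral measure $E$ on $[0,1]$
and a bounded operator $C$. With $Y:=\int t\,dE(t)$ we have
\[
\Theta(A)=C^*YC,\qquad\Theta(B)=C^*(I-Y)C,\qquad\Theta(\phi^{g_2}(A,B))=C^*g_2(Y)C.
\]
If $n<\infty$, let $\Lambda$ be the spectrum of the contraction attached in \eqref{F-2.1} to
$(\Theta(A),\Theta(B))$; it has at most $n$ points. If $n=\infty$, let $\Lambda=[0,1]$. With $h$ from
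$(\mathrm S_n)$, Theorem \ref{T-2.2}(1) gives
\[
\phi^{g_1}(\Theta(A),\Theta(B))\le\phi^h(C^*YC,C^*(I-Y)C)\le C^*h(Y)C\le C^*g_2(Y)C.\qedhere
\]
\end{proof}

For a single function we obtain the fixed-dimensional form of \cite[Theorem 4.9]{HUW}.

\begin{corollary}\label{C-4.3}
For $g_1=g_2=g$ the conditions of Theorem \ref{T-4.2} are also equivalent to
\begin{itemize}
\item[\rm(vi)] $g\in\MC_n$.
\end{itemize}
If $g$ is finite at more than one point, they are equivalent to
\begin{itemize}
\item[\rm(vii)] $f(x):=\phi^g(x,1)$ is real-valued and $n$-convex on $(0,\infty)$,
$\phi^g(0,1)\ge f(0^+)$, and $\phi^g(1,0)\ge\lim_{x\to\infty}f(x)/x$.
\end{itemize}
\end{corollary}

\begin{proof}
If $g$ is finite at no more than one point, then (vi) holds, and so does (v) with $h=g$. Assume that
$g$ is finite at more than one point.

(iv)$\implies$(vi).\enspace
By Theorem \ref{T-3.4}, $g$ is real-valued on $(0,1)$, and by Theorem \ref{T-2.3} it is $n$-convex
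there. Test measures of order $1$ show that $g$ is convex on $[0,1]$, which gives the boundary
inequalities.

(vi)$\implies$(iv).\enspace
Let $\tau$ have order $N\le n$ and $0<\delta<1/2$. The image of $\tau$ under
$t\mapsto\delta+(1-2\delta)t$ is a test measure with nodes in $(0,1)$. Since $g$ is $N$-convex there,
$\int g(\delta+(1-2\delta)t)\,d\tau(t)\ge0$. Let $\delta\searrow0$. As $\tau_-$ is supported in
$(0,1)$, the boundary inequalities give $\int g\,d\tau_-\le\int g\,d\tau_+$.

(vi)$\iff$(vii).\enspace
With $x=t/(1-t)$ we have $g(t)=(1-t)f(x)$, so the boundary conditions correspond. Put
$x_j:=y_j/(1-y_j)$ and $q(t):=(1-t)^{N-1}r(t/(1-t))$, where $\deg r\le N-1$. From
$x_j-x_i=(y_j-y_i)/((1-y_i)(1-y_j))$ we get
\[
[x_0,\dots,x_{2N}]_{fr^2}=[y_0,\dots,y_{2N}]_{gq^2}\prod_j(1-y_j).
\]
Since $r\mapsto q$ is a bijection of the real polynomials of degree at most $N-1$, Theorem
\ref{T-2.3} applies.
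\end{proof}

In particular, an $n$-convex $g$ satisfies Jensen's inequality $g(\Theta(A))\le\Theta(g(A))$ for all
unital normal positive maps into the $n\times n$ matrices, whatever the size of $A$. Its calculus
also satisfies the transformer inequality, which settles the point left open in
\cite[Remark 10.4(2)]{HUW}. The transformer inequality by itself corresponds to the order $n-1$.

\begin{corollary}\label{C-4.4}
Let $3\le n=\dim\cH<\infty$. Then $\phi^g(C^*AC,C^*BC)\le C^*\phi^g(A,B)C$ holds for all
$A,B\in B(\cH)_+$ and $C\in B(\cH)$ if and only if $g\in\MC_{n-1}$.
\end{corollary}

\begin{proof}
A projection $C$ of rank $n-1$ gives condition (ii) in dimension $n-1$. Conversely, let
$g\in\MC_{n-1}$. For invertible $C$ equality holds. Otherwise $C=C_1W$ with $C_1:\bC^{n-1}\to\cH$ and
a surjection $W:\cH\to\bC^{n-1}$. Apply (iii) to $C_1^*(\cdot)C_1$ and operator homogeneity to $W$.
\end{proof}

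Since $\MC_n\ne\MC_{n-1}$ \cite{HT}, conditions (i) and (ii) of \cite[Theorem 4.9]{HUW} are not
equivalent on a single space of such a dimension. Next we state the case $n=\infty$ for ordinary
matrix functions, where no regularity is required.

\begin{corollary}\label{C-4.5}
Let $f,f_1,f_2$ be real functions on an open interval $\Omega$, and let $\delta\ge0$. Below $X,Y$
range over the Hermitian matrices of all sizes with spectra in $\Omega$.
\begin{itemize}
\item[\rm(1)] We have $f_1({X+Y\over2})\le{1\over2}(f_2(X)+f_2(Y))$ for all $X,Y$ if and only if
$f_1\le h\le f_2$ for some operator convex $h$ on $\Omega$.
\item[\rm(2)] We have $f({X+Y\over2})\le{1\over2}(f(X)+f(Y))+\delta I$ for all $X,Y$ if and only if
$|f-h|\le\delta/2$ for some operator convex $h$ on $\Omega$.
\end{itemize}
\end{corollary}

\begin{proof}
(1)\enspace
Sufficiency is clear. Assume the inequality; $X=Y$ gives $f_1\le f_2$. For an isometry $V$ put
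$W:=2VV^*-I$ and $X:=WYW$. Then $(X+Y)/2$ commutes with $VV^*$, and compressing the inequality by
$V$ gives $f_1(V^*YV)\le V^*f_2(Y)V$. By Lemma \ref{L-4.1}, $(\mathrm D_\infty)$ holds on each compact
subinterval of $\Omega$, identified affinely with $[0,1]$. Theorem \ref{T-3.4} gives an operator
convex function between $f_1$ and $f_2$ on that subinterval. Exhaust $\Omega$ and take a pointwise
cluster point.

(2)\enspace
Apply (1) to $f\mp\delta/2$.
\end{proof}

Likewise, Theorem \ref{T-4.2} for $g\mp\delta/2$ shows that $\phi^g$ is subadditive on an
infinite-dimensional space up to the error $\delta(A_1+A_2+B_1+B_2)$ exactly when
$g-\delta/2\le h\le g+\delta/2$ for some $h\in\MC_\infty$.

In view of Corollary \ref{C-4.3}, one might hope to replace $(\mathrm S_n)$ by the existence of one
$n$-convex function between $g_1$ and $g_2$. That condition is sufficient, but it is not necessary.

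\begin{proposition}\label{P-4.6}
For each $2\le n<\infty$ there are bounded Borel functions $g_1,g_2$ satisfying $(\mathrm S_n)$ such
that no $n$-convex function lies between them on $(0,1)$.
\end{proposition}

\begin{proof}
We use elementary properties of B-splines \cite{Bo}. Let $\beta$ be the centered cardinal B-spline
of degree $2n-1$, supported in $[-n,n]$. It satisfies
$\sum_{j\in\mathbb Z}(j^2-n/6)\beta(t-j)=t^2$. The partial sum over $|j|\le3n$ equals $t^2$ for
$|t|\le2n$, and involves only positive coefficients for $|t|>2n$. After rescaling we get a spline
$s\ge0$ of degree $2n-1$, with compact support in $(0,1)$ and simple knots in a finite set
$Z\subset(0,1)$, which equals $(t-1/2)^2$ near $1/2$. Its distributional derivative $\mu:=s^{(2n)}$
is a measure on $Z$. An $n$-convex $h$ has $h^{(2n)}\ge0$ as a distribution (Theorem \ref{T-2.3} with
$q=1$), so $\int h\,d\mu\ge0$.

Let $\cD$ be the convex cone generated by the admissible measures on $Z$ whose negative parts have at
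most $n$ atoms. It is closed, being a finite sum of closed subcones of the cone of admissible
measures on $Z$, which is closed and contains no line. Suppose that $\mu\in\cD$. By Lemma
\ref{L-3.2}, $\mu$ is a sum of nonzero test measures $\tau$ of order at most $n$. Each $F_\tau$ is
positive near $+\infty$, and $F_\mu=O(z^{-2n-1})$. Hence each $\tau$ has order $n$ and constant $q$.
By the Peano formula for divided differences, $s$ is then a positive combination of B-splines of
degree $2n-1$ with simple knots. All of them vanish at $1/2$. Since a B-spline is positive inside its
support, this forces $s(t)=O(|t-1/2|^{2n-1})$, a contradiction.

So there is a $u:Z\to\bR$ with $\int u\,d\nu\ge0$ for $\nu\in\cD$ and $\int u\,d\mu<0$. Let $\eps>0$.
For each $n$-point set $\Lambda\subseteq Z$, Lemma \ref{L-3.3} gives an $h_\Lambda\in\cC$ with
$h_\Lambda\le u+\eps$ on $Z$ and $h_\Lambda\ge u-\eps$ on $\Lambda$. Put
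$g_2:=\max_\Lambda h_\Lambda$, and put $g_1:=u-\eps$ on $Z$ and $g_1:=\min_\Lambda h_\Lambda$
elsewhere. Then $(\mathrm S_n)$ holds. Any $h$ between $g_1$ and $g_2$ has $|h-u|\le\eps$ on $Z$. For
small $\eps$ this gives $\int h\,d\mu<0$, so $h$ is not $n$-convex.
\end{proof}

\section{Regularization of the PW-functional calculus}\label{Sec-5}

In this section $g:[0,1]\to(-\infty,\infty]$ is continuous and is real-valued on $(0,1)$; no
convexity is assumed. Adding a constant $c$ to $g$ adds $c(A+B)$ to $\phi^g(A,B)$ and does not affect
(a) or (b) below. So we normalize by $g\ge1$, and write $\phi:=\phi^g$.

\begin{theorem}\label{T-5.1}
Let $\cH$ be infinite-dimensional. Then the following conditions are equivalent:
\begin{itemize}
\item[\rm(a)] $\phi(A+X_k,B+X_k)(\rho)\to\phi(A,B)(\rho)$ for all $A,B\in B(\cH)_+$,
$\rho\in B(\cH)_*^+$, and all $X_k\in B(\cH)_+$ tending to $0$ strongly;
\item[\rm(b)] $\limsup_{\eps\searrow0}\phi(A_\eps,B_\eps)[\xi]<\infty$ whenever $A,B\in B(\cH)_+$ and
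$\phi(A,B)[\xi]<\infty$;
\item[\rm(c)] for some $K$ and all $s,t\in(0,1)$,
\[
g(t)\le K\max\Bigl\{{s\over t},{1-s\over1-t}\Bigr\}\,g(s);
\]
\item[\rm(d)] $g\le h\le Kg$ for some $K$ and some $h\in\MC_\infty$;
\item[\rm(e)] $\phi(A_1+A_2,B_1+B_2)\le K(\phi(A_1,B_1)+\phi(A_2,B_2))$ for some $K$ and all
$A_i,B_i\in B(\cH)_+$.
\end{itemize}
\end{theorem}

\begin{proof}
(d)$\iff$(e) is Theorem \ref{T-4.2} for $(g,Kg)$, and (a)$\implies$(b) is clear.

(b)$\implies$(c).\enspace
We first show that there is a $K$ with
\begin{align}\label{F-5.1}
\phi(A+X,B+X)[\xi]\le K(\phi(A,B)[\xi]+1)
\end{align}
for all unit vectors $\xi\in\bC^2$ and all positive contractions $A,B,X$ on $\bC^2$ such that $A+X$
and $B+X$ are invertible. Suppose that $(A_k,B_k,X_k,\xi_k)$ violates \eqref{F-5.1} with $K=4^k$, and
put $m_k:=\phi(A_k,B_k)[\xi_k]+1<\infty$. As $\phi$ is continuous on pairs of invertible matrices,
there is an $\eps_k\in(0,1/k)$ such that, with $X_k':=X_k+\eps_kI$,
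\[
\phi(A_k+X_k',B_k+X_k')[\xi_k]>4^km_k.
\]
Put $Y_k:=(2X_k)^{1/2}$, and define invertible operators on $\bC^2\oplus\bC^2$ by
\[
C_k(\eta,\zeta):=(\eta,\,Y_k\eta-\sqrt{\eps_k}\,\zeta),\qquad
D_k(\eta,\zeta):=\bigl(\eta,\,(Y_k\eta-2\sqrt{\eps_k}\,\zeta)/\sqrt2\bigr).
\]
The operators $\hat A_k:=C_k^*(A_k\oplus I)C_k$ and $\hat B_k:=C_k^*(B_k\oplus I)C_k$ are uniformly
bounded. The identity $\|u-v\|^2+\|v\|^2={1\over2}\|u\|^2+{1\over2}\|u-2v\|^2$ gives
\[
\hat A_k+\eps_kI=D_k^*((A_k+X_k')\oplus I)D_k,\qquad
\hat B_k+\eps_kI=D_k^*((B_k+X_k')\oplus I)D_k.
\]
For $\hat\xi_k:=(\xi_k,0)$, operator homogeneity now yields
\[
\phi(\hat A_k,\hat B_k)[\hat\xi_k]\le m_k+2\phi(1,1),\qquad
\phi(\hat A_k+\eps_kI,\hat B_k+\eps_kI)[\hat\xi_k]>4^km_k.
\]
Let $A:=\bigoplus_k\hat A_k$, $B:=\bigoplus_k\hat B_k$ and
$\xi:=\bigoplus_k(2^km_k)^{-1/2}\hat\xi_k$, extended by zero to $\cH$. Then $\phi(A,B)[\xi]<\infty$
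while $\phi(A_{\eps_k},B_{\eps_k})[\xi]>2^k$, contrary to (b). This proves \eqref{F-5.1}.

Let $s,t\in(0,1/4]$ and $\kappa:=(1-2t)^{-1}\in[1,2]$. If $s\le t$, then \eqref{F-5.1} for $A=sI$,
$B=(1-s)I$, $X=\kappa(t-s)I$ gives $g(t)\le2Kg(s)$. If $t<s$, take
\[
A:=\diag(s,0),\quad B:=I-A,\quad X:=vv^*,\quad v:=\bigl(\sqrt{s-t},\sqrt{t(1+\kappa)}\,\bigr),
\]
and $\xi:=(1,0)$. Then $\|X\|\le3/4$, the matrices $A+X$ and $B+X$ are invertible, and
$\phi(A,B)[\xi]=g(s)$. Put $M:=I+2X$ and $z:=(A-tI)^{-1}v$. Since $\<z,v\>=-\kappa$, we have
$(A+X)z=tMz$. So $M^{1/2}z$ is an eigenvector, with eigenvalue $t$, of the contraction attached in
\eqref{F-2.1} to $(A+X,B+X)$. Hence
\[
{\phi(A+X,B+X)[\xi]\over g(t)}\ge{|\<Mz,\xi\>|^2\over\<Mz,z\>}
={\kappa^2(1-2s)^2\over1+(1+\kappa)(s-t)/t+2\kappa^2(s-t)}\ge{1/4\over3s/t}.
\]
In both cases $g(t)\le24K\max\{1,s/t\}g(s)$. Interchanging $A$ and $B$ gives the corresponding bound
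on $[3/4,1)$. Since $g\ge1$ and $g$ is bounded on $[1/4,3/4]$, these two bounds imply (c) with a
larger constant.

(c)$\implies$(d).\enspace
We follow the standard treatment of quasi-concave functions \cite[\S5.4]{BL}. The function
\[
\psi(s):=\inf_{0<t<1}{1\over g(t)}\Bigl({s\over t}+{1-s\over1-t}\Bigr)
\]
is concave on $(0,1)$, and $1/(Kg)\le\psi\le2/g$ by (c). Being positive and concave, it has the form
\[
\psi(s)=a(1-s)+bs+\int_{(0,1)}\min\{s(1-r),r(1-s)\}\,dm(r)
\]
with $a,b\ge0$ and the positive measure $m=-\psi''$. Replace $\min\{x,y\}$ here by the parallel sum
$xy/(x+y)$. The resulting function $\psi_1$ is operator concave, and $\psi/2\le\psi_1\le\psi$. Thus
$h:=2/\psi_1$ is operator convex and $g\le h\le4Kg$ on $(0,1)$. Extend $h$ to $[0,1]$ by continuity.

(d)$\implies$(a).\enspace
As $g$ is continuous, we may replace the boundary values of $h$ by its limits. By \eqref{F-2.1} there
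are finite positive measures $\nu_k,\nu$ on $[0,1]$ with
$\phi^u(A+X_k,B+X_k)(\rho)=\int u\,d\nu_k$ and $\phi^u(A,B)(\rho)=\int u\,d\nu$ for all $u$. Theorem
\ref{T-2.2}(3) gives $\int u\,d\nu_k\to\int u\,d\nu$ for $u=h$ and for $u\in\cC$. The span of $\cC$
contains $1$ and all $(t+\lambda)^{-1}$, $\lambda>0$, so it is dense in $C[0,1]$ and $\nu_k\to\nu$
weakly. Therefore
\begin{align}\label{F-5.2}
\int u\,d\nu\le\liminf_k\int u\,d\nu_k\quad\mbox{for every lower semicontinuous $u\ge0$}.
\end{align}
If $\int g\,d\nu=\infty$, this proves (a). Otherwise $\int h\,d\nu<\infty$. Write $h=g+u$, putting
$u:=0$ at an endpoint where $g=\infty$. Both $g$ and $u$ satisfy \eqref{F-5.2}, and the integrals of
their sum converge to a finite limit. Hence $\int g\,d\nu_k\to\int g\,d\nu$.
\end{proof}

\begin{example}\label{E-5.2}\rm
Apply the theorem to the perspective of a function $f\ge0$ on $(0,\infty)$, with
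$g(t)=1+(1-t)f(t/(1-t))$. For $f(x)=x^\alpha$ the limit formula holds if and only if
$-1\le\alpha\le2$. It holds for the unbounded non-convex function $x^2(2+\sin x)$, by (d). It fails
for $x^2\log(1+x)$, by (c).
\end{example}

\section{Axiomatization}\label{Sec-6}

Fix $\cH$ of dimension $n$, $2\le n\le\infty$. For a map
$\Phi:B(\cH)_+\times B(\cH)_+\to\widehat{B(\cH)}_\lb$, the first three postulates of
\cite[Theorem 10.3]{HUW} are as follows, with all operators positive:
\begin{itemize}
\item[(I)] $\Phi(A_1+A_2,B_1+B_2)\le\Phi(A_1,B_1)+\Phi(A_2,B_2)$.
\item[(II)] $\Phi(CAC,CBC)\le C\Phi(A,B)C$.
\item[(III)] $\Phi(A_\eps,B_\eps)(\rho)\to\Phi(A,B)(\rho)$ as $\eps\searrow0$, for every
$\rho\in B(\cH)_*^+$.
\end{itemize}
The other two require boundedness of $\Phi(tI,I)$ and a continuity property at $(I,I)$. For operator
connections, weaker continuity postulates were studied in \cite{CL}. In the next theorem we assume no
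continuity or boundedness. We write $\bar g$ for the lower semicontinuous hull of $g$.

\begin{theorem}\label{T-6.1}
Let $\Phi$ satisfy {\rm(I)} and {\rm(II)}. Then there is a $g\in\MC_n$ with
$\Phi(tI,(1-t)I)=g(t)I$ for $t\in[0,1]$, and
\begin{align}\label{F-6.1}
\phi^{\bar g}(A,B)\le\Phi(A,B)\le\phi^g(A,B),\qquad A,B\in B(\cH)_+.
\end{align}
The second inequality is an equality if $A+B$ has closed range. Moreover:
\begin{itemize}
\item[\rm(1)] If $n<\infty$, the maps satisfying {\rm(I)} and {\rm(II)} are exactly the $\phi^g$ with
$g\in\MC_n$.
\item[\rm(2)] If $n=\infty$ and $g\in\MC_\infty$, then $\phi^g$ is the only such map with scalar
function $g$ if and only if $g$ is lower semicontinuous.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: invariance under symmetries.}\enspace
The invertible $C$ with $\Phi(C^*AC,C^*BC)=C^*\Phi(A,B)C$ for all $A,B$ form a group $G$. It contains
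the unimodular scalars and, by (II) for $C$ and $C^{-1}$, all positive invertible operators. For
$k\ge2$ the positive matrices of determinant one generate $SL_k(\bC)$. Indeed, the subgroup they
generate is non-central, and is normal by polar decomposition. So if $n<\infty$, then $G$ contains
all invertible operators. If $n=\infty$, writing $\cH\cong\bC^2\otimes\cH$ shows that $G$ contains
every symmetry (self-adjoint unitary) whose two eigenspaces have the same dimension. Up to sign, any
symmetry has the form $(-I)\oplus I\oplus I$ with the last two summands isomorphic to $\cH$. It is
then the product of $I\oplus(-I)\oplus I$ and $(-I)\oplus(-I)\oplus I$. Thus $G$ always contains all
symmetries.

Any two unit vectors are exchanged, up to a phase, by a symmetry. Hence $\Phi(tI,(1-t)I)=g(t)I$ for
some $g(t)\in(-\infty,\infty]$. By (I) and scalar homogeneity $g$ is convex, so it is Borel and
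bounded below.

\emph{Step 2: reducing projections.}\enspace
Let a projection $P$ commute with $A,B$, and write $Q:=\Phi(A,B)$. As in \cite[(10.3)]{HUW}, (I) and
(II) give
\[
Q[P\xi]\le\Phi(AP,BP)[P\xi]+\Phi(AP^\perp,BP^\perp)[P\xi]\le\Phi(AP,BP)[P\xi]\le Q[P\xi].
\]
So $Q[P\xi]$ depends only on $(AP,BP)$; we call this \emph{locality}. By Step 1,
$Q[\xi]=Q[P\xi-P^\perp\xi]$, and the parallelogram law gives $Q[\xi]=Q[P\xi]+Q[P^\perp\xi]$. For a
sequence of mutually orthogonal such projections with $\sum_kP_k=I$ we obtain
\begin{align}\label{F-6.2}
Q[\xi]=\sum_kQ[P_k\xi].
\end{align}
Here $\ge$ follows from lower semiboundedness of $Q$, and $\le$ from lower semicontinuity.

\emph{Step 3: $\Phi(R,I-R)=g(R)$ for $0\le R\le I$.}\enspace
Put $Q:=\Phi(R,I-R)$, and let $\xi$ be a unit vector. By (II) for the projection onto $\bC\xi$ and
locality,
\begin{align}\label{F-6.3}
g(\<R\xi,\xi\>)\le Q[\xi].
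\end{align}
Suppose that $P\xi=\xi$ for $P=E_R(\Delta)$, where $\Delta\subseteq[c,d]$, $c<d$ and
$g(c),g(d)<\infty$. Put $S_c:=(d-R)P/(d-c)$ and $S_d:=(R-c)P/(d-c)$. Then $S_c+S_d=P$ and
$cS_c+dS_d=RP$. By (I), and by (II) for $S_c^{1/2}$ and $S_d^{1/2}$, we get
$\Phi(RP,(I-R)P)\le g(c)S_c+g(d)S_d$. Locality gives
\begin{align}\label{F-6.4}
Q[\xi]\le\max\{g(c),g(d)\}.
\end{align}

Let $\delta>0$. Partition $[0,1]$ into countably many pieces of three kinds: single points, intervals
on which $g=\infty$, and intervals on whose closure $g$ is finite with oscillation at most $\delta$.
This is possible since $g$ is convex. Let $\xi$ be a unit vector in the spectral subspace of one
piece. For the first two kinds $Q[\xi]=g(R)[\xi]$, by locality and by \eqref{F-6.3} respectively. For
the third kind the two numbers differ by at most $\delta$, by \eqref{F-6.3} and \eqref{F-6.4}. Sum by
\eqref{F-6.2} and let $\delta\searrow0$.

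\emph{Step 4: the upper bound.}\enspace
With $T,R$ as in \eqref{F-2.1}, (II) and Step 3 give $\Phi(A,B)\le Tg(R)T=\phi^g(A,B)$, with equality
if $T$ is invertible. Suppose that $A+B$ has closed range, with range projection $P$. Step 2 gives
$\Phi(A,B)[\xi]=\Phi(A+P^\perp,B)[P\xi]$, since $\Phi(0,0)=0$ by (I) and (II). The same identity
holds for $\phi^g$, so equality holds in this case too. In particular $\Phi=\phi^g$ on pairs of
finite rank. Corollary \ref{C-4.3}, applied in each finite dimension at most $n$, gives $g\in\MC_n$.
It also gives the converse part of (1).

\emph{Step 5: the lower bound.}\enspace
If $g$ is of kind (a) in Definition \ref{D-2.1}, then $\bar g$ is continuous and equals $g$ on
$(0,1)$. By Step 4 and (I),
\begin{align}\label{F-6.5}
\phi^{\bar g}(A_\eps,B_\eps)=\Phi(A_\eps,B_\eps)\le\Phi(A,B)+2\eps g(1/2)I,
\end{align}
and Theorem \ref{T-2.2}(2) applies. Otherwise $g=\bar g$ equals $\infty$ off some point $t_0$. Then
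\eqref{F-2.1} gives
\begin{align}\label{F-6.6}
\phi^g(A,B)[\xi]=\begin{cases}g(t_0)\<(A+B)\xi,\xi\>&\mbox{if $A\xi=t_0(A+B)\xi$},\\
\infty&\mbox{otherwise}.\end{cases}
\end{align}
Let $P$ be the projection onto the span of $\xi,A\xi,B\xi$. By \eqref{F-6.6}, Step 4 and (II),
\[
\phi^g(A,B)[\xi]=\phi^g(PAP,PBP)[\xi]=\Phi(PAP,PBP)[\xi]\le\Phi(A,B)[\xi].
\]
This proves \eqref{F-6.1} and the ``if'' part of (2).

\emph{Step 6: non-uniqueness.}\enspace
Let $n=\infty$ and $g\ne\bar g$. Then $g$ is of kind (a), and by symmetry we may assume that
$j:=g(1)-g(1^-)\in(0,\infty]$. Let $g_0$ agree with $g$ except that $g_0(1):=g(1^-)$. Define a bounded
positive operator $N(A,B)$ by
\[
N(A,B)[\xi]:=\sup_{\eta\in\ker B}\bigl(2\,\mathrm{Re}\<A\xi,\eta\>-\<A\eta,\eta\>\bigr).
\]
(Thus $A-N(A,B)$ is the shorted operator \cite{AT} of $A$ to $\overline\ran\,B$.) The inclusions
$\ker(B_1+B_2)\subseteq\ker B_i$ and $C\ker(CBC)\subseteq\ker B$ show that $N$ satisfies (I) and
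(II). So does $\Psi:=\phi^{g_0}+jN$, and its scalar function is $g$.

Take an injective $B\in B(\cH)_+$ with non-closed range and a vector $v\notin\ran\,B^{1/2}$, and put
$A:=vv^*+B$. The map $C\xi:=(\<\xi,v\>,B^{1/2}\xi)$ has dense range in $\bC\oplus\cH$, because $C^*$
is injective. Also $A=C^*(1\oplus I)C$ and $B=C^*(0\oplus I)C$. Operator homogeneity and $N(A,B)=0$
give
\[
\phi^g(A,B)=g(1)vv^*+2g(1/2)B\ne g(1^-)vv^*+2g(1/2)B=\Psi(A,B).\qedhere
\]
\end{proof}

\begin{corollary}\label{C-6.2}
A map $\Phi$ satisfies {\rm(I)--(III)} if and only if $\Phi=\phi^g$ for a lower semicontinuous
$g\in\MC_n$ with $g(1/2)<\infty$.
\end{corollary}

\begin{proof}
Assume (I)--(III), and let $g$ be as in Theorem \ref{T-6.1}. Condition (III) at $(0,0)$ gives
$g(1/2)<\infty$. If $g$ is of kind (a), then (III) at $(I,0)$ and $(0,I)$ gives $g=\bar g$; for kind
(b) this is automatic. So $\Phi=\phi^g$ by \eqref{F-6.1}. Conversely, (I) and (II) hold by Corollary
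\ref{C-4.3}. Condition (III) follows from \eqref{F-6.5} and Theorem \ref{T-2.2}(2) for kind (a), and
from \eqref{F-6.6} with $t_0=1/2$ for kind (b).
\end{proof}

\begin{remark}\label{R-6.3}\rm
By Corollary \ref{C-4.3}, the maps in Corollary \ref{C-6.2} are the extended perspectives of the
real-valued $n$-convex functions on $(0,\infty)$, together with the one-parameter family
\eqref{F-6.6} with $t_0=1/2$ and $g(t_0)\in\bR$. So \cite[Theorem 10.3]{HUW} holds in every dimension
$n\ge2$, with $n$-convex in place of operator convex. Its postulate (v) is redundant, and its
postulate (iv) serves only to exclude that family.
\end{remark}

\end{document}
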